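\documentclass[a4paper,11pt]{article}
\usepackage[margin=26mm,nohead]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cL}{\ensuremath{\mathcal{L}}}
\newcommand{\cP}{\ensuremath{\mathcal{P}}}
\newcommand{\cX}{\ensuremath{\mathcal{X}}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{Blocking optimal $k$-arborescences for arbitrary $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textbf{$k$-arborescence} of a digraph is an arc set that can be partitioned into $k$ spanning arborescences. Given arc costs, we look for a smallest arc set that meets all minimum cost $k$-arborescences. Bern\'ath and Kir\'aly [SODA 2016] solved this problem in polynomial time for constant $k$, and left open whether it is polynomial, or at least fixed-parameter tractable, in general. We give an algorithm that is polynomial when $k$ is part of the input. We also determine the complexity of the weighted version. On digraphs with $m$ arcs it can be solved with $m^{O(k)}$ minimum cut computations, it is NP-hard already for weights $1$ and $2$, and the order of the exponent is optimal under the Exponential Time Hypothesis.
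\end{abstract}

\section{Introduction}

A \emph{transversal} of a family of sets is a set that meets each of its members. Finding a smallest transversal of the bases of a matroid generalizes the minimum cut problem of graphs, and it is NP-hard for binary matroids \cite{vardy}. One way to solve it in graphs is to pack spanning trees: some tree of a large packing has few edges in the minimum cut, and the cut can be recovered from that tree. This method is due to Karger \cite{karger}, and it was developed further by Thorup \cite{thorup} and by Chekuri, Quanrud and Xu \cite{cqx}. Cong, Xu and Zhao \cite{cxz1,cxz2} recently extended it to matroids in which the minimum transversal is within a constant factor of the maximum fractional packing of bases.

We are concerned with a directed problem, in which the sets to be blocked are the common bases of two matroids. A (spanning) \textbf{arborescence} of a digraph $D=(V,A)$ is a spanning tree whose arcs have distinct heads. Its \textbf{root} is the only node that is not a head. An arc set is a \textbf{$k$-arborescence} if it can be partitioned into $k$ arborescences, and it is \textbf{$s$-rooted} if all of these have root $s$. We say \textbf{optimal} for ``of minimum cost''. The following problems ask how much has to be deleted from $D$ to destroy all optimal solutions.

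\begin{problem}[\textbf{Blocking optimal $k$-arborescences}]\label{prob:1}
The input is a digraph $D=(V,A)$, a positive integer $k$, costs $c:A\to\Qset_+$ and weights $w:A\to\Qset_+$. Among the transversals $H\subseteq A$ of the optimal $k$-arborescences, find one that minimizes $w(H)$.
\end{problem}

\begin{problem}[\textbf{Blocking optimal $s$-rooted $k$-arborescences}]\label{prob:2}
The input also contains a node $s$. Solve the same task for the optimal $s$-rooted $k$-arborescences.
\end{problem}

The case $w\equiv 1$ is called the \textbf{cardinality version}. Bern\'ath and Pap gave polynomial algorithms for $k=1$ \cite{bp1}, and for constant $c$ if either $w\equiv1$ or $k$ is fixed \cite{bp2}. They conjectured in \cite{bp2} that the general problem is polynomial even if $k$ is not fixed. The closest earlier work is that of Bern\'ath and Kir\'aly \cite{bk}, who solved the cardinality version for every fixed $k$. Their algorithm tries all arc sets of size less than $k$, and uses a structure theorem if none of these is a transversal. They asked whether there is a polynomial algorithm, or at least an FPT algorithm with parameter $k$. We are not aware of later progress on these questions.

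Our main result is that \emph{the cardinality version of Problems \ref{prob:1} and \ref{prob:2} can be solved in polynomial time when $k$ is part of the input} (Theorem \ref{thm:main}). For general weights we give an algorithm that is polynomial for every fixed $k$ (Theorem \ref{thm:weighted}); with arbitrary costs this was known only for $k=1$. The exponent of this algorithm is linear in $k$, which is best possible under the Exponential Time Hypothesis (ETH), and the weighted problem is NP-hard (Theorem \ref{thm:hard}). So the conjecture of Bern\'ath and Pap is true for uniform weights and, unless P${}={}$NP, false for general weights. The hardness proofs are adaptations of known ones for network interdiction \cite{wood,dfgs}.

Both algorithms follow the packing method mentioned above. Two new ingredients are needed for this. The first is a rounding theorem (Theorem \ref{thm:round}), which implies that a smallest transversal of the optimal arborescences has size strictly less than twice their fractional packing number. The second concerns the way in which the packing is used. In the cardinality version every arborescence may have many arcs in the cut that we are looking for. However, this cut comes from a valid inequality, and we show that some member of the packing satisfies the inequality \emph{with equality}. The best such inequality for a given arborescence can be found by minimum cut computations.

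Section \ref{sec:versions} replaces the costs by a laminar family, following \cite{bk}. Section \ref{sec:matroid} describes the resulting problem by two matroids and gives the minimum cut subroutine. The rounding theorem is proved in Section \ref{sec:round}. Section \ref{sec:blocking} contains the algorithm for the cardinality version, and Section \ref{sec:weighted} deals with weights.

\subsection{Notation}

Digraphs have no loops, and parallel arcs are listed separately. We write $n=|V|\ge2$ and $m=|A|$. We assume that the family to be blocked is non-empty, so $k(n-1)\le m$. For $F\subseteq A$ and $Z\subseteq V$, the set of arcs of $F$ with both ends in $Z$ is $F[Z]$, and $\varrho_F(Z)$ is the number of arcs of $F$ entering $Z$. We use $-$ for set difference, write $y(Z)$ for the sum of the entries of a vector $y$ over $Z$, and identify arc sets with their incidence vectors. A set family is \textbf{laminar} if any two intersecting members are nested. The union of $k$ copies of a matroid $M$ is denoted by $kM$. Standard results on matroid union and on (poly)matroid intersection are used as presented in \cite[Chapters 41, 42 and 46]{schrijver}. We also need the following theorem.

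\begin{thm}[Edmonds \cite{edmonds73}]\label{thm:edmonds}
A digraph $D=(V,A)$ contains $j$ arc-disjoint arborescences with root $s$ if and only if $\varrho_A(Z)\ge j$ for every non-empty $Z\subseteq V-s$. The arborescences can be found in polynomial time \cite{lovasz}.
\end{thm}

\section{Reduction to a laminar version of the problem}\label{sec:versions}

Let $\cL\subseteq2^V$ be a laminar family of non-empty sets. As in \cite{bk}, a $k$-arborescence $F$ is \textbf{\cL-tight} if $F[W]$ is a $k$-arborescence on the node set $W$ for every $W\in\cL$. An arborescence has at most $|W|-1$ arcs inside $W$. Hence $F$ is \cL-tight if and only if $|F[W]|=k(|W|-1)$ for all $W\in\cL$, and this holds if and only if the $k$ arborescences in any decomposition of $F$ are \cL-tight. Linear programming duality gives the following.

\begin{thm}[{\cite[Corollary 4]{bk}}]\label{thm:slack}
For an instance of Problem \ref{prob:2}, one can compute in polynomial time a laminar family $\cL\subseteq 2^{V-s}$ and disjoint sets $A_0,A_1\subseteq A$ such that the optimal $s$-rooted $k$-arborescences are exactly the \cL-tight ones that contain $A_1$ and avoid $A_0$.
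\end{thm}

\begin{problem}[\textbf{Blocking \cL-tight $k$-arborescences}]\label{prob:3}
The input is a digraph $D=(V,A)$ with a node $s$ that no arc enters, a laminar family $\cL$ containing $V$ and all singletons, weights $w:A\to\Qset_+$, and a positive integer $k$ for which an \cL-tight $k$-arborescence exists. Find a minimum weight transversal of the \cL-tight $k$-arborescences.
\end{problem}

The constructions in the next proof come from \cite[Sections 2 and 4]{bk}. We repeat them because we need them with weights.

\begin{thm}\label{thm:reduction}
Problems \ref{prob:1} and \ref{prob:2} reduce to Problem \ref{prob:3} in polynomial time. The reduction preserves $k$ and the property $w\equiv1$, and the number of arcs stays polynomial in $m$.
\end{thm}

\begin{proof}
Given an instance of Problem \ref{prob:1}, add a node $s$ and $m+k$ parallel arcs from $s$ to each node of $V$. The new arcs get cost $c(A)+1$ and weight $\max_{a\in A}w(a)$. An optimal $s$-rooted $k$-arborescence uses exactly $k$ new arcs, so these $k$-arborescences are the extensions of the optimal $k$-arborescences of $D$. In particular, every transversal for $D$ is a transversal for the new digraph. Conversely, let $H$ be a transversal for the new digraph. If $H$ has at most $m$ new arcs, then it misses at least $k$ copies of each arc $sv$, so $H\cap A$ is a transversal for $D$. Otherwise $w(H)\ge w(A)$, and $A$ is a transversal for $D$. It is therefore enough to consider Problem \ref{prob:2}.

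Apply Theorem \ref{thm:slack}, delete $A_0$ and the arcs entering $s$, and add $V$ and the singletons to \cL. If $A_1=\emptyset$, we have an instance of Problem \ref{prob:3}. If $A_1\ne\emptyset$ and $w\equiv1$, then any single arc of $A_1$ is an optimal transversal.

In the remaining case we eliminate the arcs of $A_1$ one at a time. For $a=v'v\in A_1$, take a new node $x$ and replace $a$ by the set $B_a$ consisting of $v'x$, $xv$ and $k-1$ copies of $vx$, all of weight $w(a)$. Add $x$ to each member of \cL\ that contains $v$, and then add the members $\{v\}$ and $\{x\}$. Note that $\{v,x\}$ belongs to the new family $\cL'$.

Let $F$ be an \cL-tight $k$-arborescence containing $a$. Subdivide $a$ by $x$ in the arborescence that contains it, and add a copy of $vx$ to each of the other $k-1$ arborescences. This shows that $(F-a)\cup B_a$ is an $\cL'$-tight $k$-arborescence. Conversely, an $\cL'$-tight $k$-arborescence has $k$ arcs inside $\{v,x\}$ and $k$ arcs entering $x$, so it contains $B_a$. Each of its arborescences has exactly one arc inside $\{v,x\}$, so contracting this set gives an \cL-tight $k$-arborescence containing $a$. Thus $F\mapsto(F-a)\cup B_a$ is a bijection, and putting an arc of $B_a$ in a transversal has the same effect and the same weight as putting $a$ in it. Each step increases the number of arcs by $k\le m$.
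\end{proof}

From now until the end of Section \ref{sec:walg} we work with a fixed instance of Problem \ref{prob:3}, and we write \textbf{tight} for \cL-tight. Every arborescence of $D$ has root $s$.

\section{Matroidal description of transversals}\label{sec:matroid}

The \textbf{children} of a non-singleton $W\in\cL$ are the maximal members of \cL\ properly contained in $W$. They partition $W$. For an arc $a$, let $W_a$ be the smallest member of \cL\ containing both ends of $a$. Let $G_W$ be the undirected multigraph whose nodes are the children of $W$ and whose edges are the arcs with $W_a=W$. Let $M_1=(A,r_1)$ be the direct sum of the graphic matroids of the graphs $G_W$. Let $M_2=(A,r_2)$ be the partition matroid in which $r_2(E)$ is the number of distinct heads of the arcs in $E$.

We have $\sum_W(|V(G_W)|-1)=n-1$. By induction on \cL, a set $T\subseteq A$ forms a spanning tree in every $G_W$ if and only if $T[W]$ is a spanning tree on $W$ for every $W\in\cL$. Since a tight arborescence exists and no arc enters $s$, both matroids have rank $n-1$, and \emph{their common bases are the tight arborescences}. Let $P$ be the convex hull of the tight arborescences.

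To a pair $E_1,E_2\subseteq A$ we assign
\[
B=B(E_1,E_2)=A-(E_1\cup E_2),\qquad b=b(E_1,E_2)=n-1-r_1(E_1)-r_2(E_2).
\]
Every tight arborescence $T$ satisfies
\begin{equation}\label{eq:weak}
n-1=|T|\le|T\cap B|+|T\cap E_1|+|T\cap E_2|\le|T\cap B|+r_1(E_1)+r_2(E_2),
\end{equation}
that is, $|T\cap B|\ge b$. The next lemma collects standard consequences of Edmonds' theorems.

\begin{lemma}\label{lem:poly}
Let $u\in\Rset_+^A$ and $j>0$.
\begin{enumerate}[(i)]
\item Some $x\in jP$ satisfies $x\le u$ if and only if $u(B)\ge jb$ for every pair $E_1,E_2$.
\item If $u$ and $j$ are integral, then the condition in (i) holds if and only if there are $j$ tight arborescences that together use each arc $a$ at most $u(a)$ times. We can decide this, and find the arborescences, in time polynomial in $j$ and the input size.
\item The tight $k$-arborescences are the common bases of $kM_1$ and $kM_2$, and their convex hull is $Q=kP\cap[0,1]^A$.
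\end{enumerate}
\end{lemma}

\begin{proof}
Consider the polymatroids $\{x:\ 0\le x\le u,\ x(E)\le jr_i(E)\ \forall E\subseteq A\}$ for $i=1,2$. By the polymatroid intersection theorem \cite{edmonds70}, the maximum of $x(A)$ over their intersection is the minimum of $jr_1(E_1)+jr_2(E_2)+u(B)$ over all pairs. For integral data, an integral maximizer can be computed in polynomial time. The polytope $P$ is the intersection of the base polytopes of $M_1$ and $M_2$ \cite{edmonds70}, so the common vectors with $x(A)=j(n-1)$ are the vectors $x\in jP$ with $x\le u$. This proves (i).

Let $j$ and $x\in jP$ be integral, and take $x(a)$ copies of each arc $a$. At least $j$ copies enter every non-empty $Z\subseteq V-s$, so Theorem \ref{thm:edmonds} gives $j$ disjoint arborescences. They use all copies, because $x(A)=j(n-1)$. They are tight, because $x(A[W])=j(|W|-1)$ for $W\in\cL$. This proves (ii).

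Both $kM_1$ and $kM_2$ have rank $k(n-1)$, since a tight $k$-arborescence exists. By the matroid union theorem, the base polytope of $kM_i$ consists of the points of $[0,1]^A$ that lie in $k$ times the base polytope of $M_i$. Hence $Q$ is the convex hull of the common bases of $kM_1$ and $kM_2$. By the previous paragraph, the integral points of $Q$ are the tight $k$-arborescences.
\end{proof}

Let $\gamma$ denote the minimum size of a transversal of the tight $k$-arborescences.

\begin{cor}\label{cor:gamma}
If a pair has $b\ge1$, then $1\le|B|-kb+1\le|B|$, and any $|B|-kb+1$ arcs of $B$ form a transversal of the tight $k$-arborescences. Moreover,
\begin{equation}\label{eq:gamma}
\gamma-1=\min\{|B|-kb:\ E_1,E_2\subseteq A,\ b\ge1\}.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:weak}, every tight $k$-arborescence has at least $kb$ arcs in $B$. This gives the first statement. If $H$ is a transversal, then Lemma \ref{lem:poly}(ii) with $u=A-H$ and $j=k$ gives a pair with $|B-H|<kb$. This pair has $b\ge1$ and $|H|\ge|B|-kb+1$.
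\end{proof}

Without the constraint $b\ge1$, the minimization in \eqref{eq:gamma} would be an ordinary matroid intersection problem, with optimum $0$. We will enforce the constraint by requiring $E_1$ and $E_2$ to be spanned by subsets of given independent sets. The following lemma is the subroutine for this.

\begin{lemma}\label{lem:cut}
Let $N_1,N_2$ be matroids on $A$ with closure operators $\cl_1,\cl_2$, let $I_i$ be independent in $N_i$ for $i=1,2$, and let $w\in\Qset_+^A$ and $\lambda\in\Qset_+$. The function
\begin{equation}\label{eq:cut}
w\bigl(A-(\cl_1(S_1)\cup\cl_2(S_2))\bigr)+\lambda(|S_1|+|S_2|)
\end{equation}
can be minimized over disjoint sets $S_1\subseteq I_1$, $S_2\subseteq I_2$ by one minimum cut computation in a network with $O(m)$ nodes. The network is built with polynomially many independence tests.
\end{lemma}

\begin{proof}
For $a\in\cl_i(I_i)$, let $C_i(a)$ be the unique minimal subset of $I_i$ that spans $a$. For such $a$ and for $S_i\subseteq I_i$, we have $a\in\cl_i(S_i)$ if and only if $C_i(a)\subseteq S_i$. The network has a source, a sink, a node $e^i$ for each $i$ and $e\in I_i$, and nodes $a',a''$ for each $a\in A$. Its arcs are the following:
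\begin{itemize}
\item $a'a''$, of capacity $w(a)$, for $a\in A$;
\item an arc from the source to each $e^1$, and from each $e^2$ to the sink, of capacity $\lambda$;
\item infinite arcs $e^1a'$ for $e\in C_1(a)$, or one from the source to $a'$ if $a\notin\cl_1(I_1)$;
\item infinite arcs $a''e^2$ for $e\in C_2(a)$, or one from $a''$ to the sink if $a\notin\cl_2(I_2)$;
\item an infinite arc $e^2e^1$ for each $e\in I_1\cap I_2$.
\end{itemize}
Given a cut of finite capacity, let $S_1=\{e: e^1$ is on the sink side$\}$ and $S_2=\{e: e^2$ is on the source side$\}$. These sets are disjoint because of the last group of arcs. If $a\notin\cl_1(S_1)$, then $a'$ is on the source side. If $a\notin\cl_2(S_2)$, then $a''$ is on the sink side. So the capacity of the cut is at least \eqref{eq:cut}.

Conversely, given disjoint $S_1$ and $S_2$, place the nodes $e^i$ accordingly. Put $a'$ on the source side exactly when $a\notin\cl_1(S_1)$, and put $a''$ on the sink side exactly when $a\notin\cl_2(S_2)$. The capacity of this cut equals \eqref{eq:cut}.
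\end{proof}

\section{Transversals and fractional packings}\label{sec:round}

The goal of this section is the following theorem. It says that if some capacities are insufficient, or only just sufficient, for a fractional tight $k$-arborescence, then there is a transversal of small total capacity.

\begin{thm}\label{thm:round}
Let $u\in[0,1]^A$ and let $z=\lfloor u\rfloor$ be the incidence vector of $\{a:u(a)=1\}$. Suppose that some pair $E_1,E_2$ satisfies $u(B)\le kb$ and $z(B)<kb$. Then the tight $k$-arborescences have a transversal $H$ such that $u(a)<1$ for all $a\in H$, and $u(H)<2k$.
\end{thm}

For the proof we write pairs in a recursive form, modelled on the recursive rank formula of \cite[Section 4]{bk}. A \textbf{partition system} consists of a set $U\subseteq V$ and, for each non-singleton $W\in\cL$, a partition $\cP_W$ of $W$ whose classes are unions of children of $W$. An arc $a$ is \textbf{counted} if its head is in $U$ and its ends are in different classes of $\cP_{W_a}$. For $X\in\cP_W$, let $C(W,X)$ be the set of counted arcs of $A[W]$ with head in $X$.

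Let $y\in\Rset^A$. Put $\sigma_y(\{v\})=0$ if $v\in U$, and $\sigma_y(\{v\})=k$ otherwise. For non-singleton $W\in\cL$ and $X\in\cP_W$, define
\begin{align*}
\ell_y(W,X)&=y\bigl(\{a\in C(W,X):W_a=W\}\bigr)+\sum\{\sigma_y(W'):\ W'\subseteq X\text{ is a child of }W\},\\
\sigma_y(W)&=k-\sum_{X\in\cP_W}\bigl(k-\ell_y(W,X)\bigr).
\end{align*}
Expanding the recursion gives
\begin{equation}\label{eq:expand}
\sigma_y(W)=y(\text{counted arcs of }A[W])+k|W-U|-k\sum_{W'\subseteq W}(|\cP_{W'}|-1),
\end{equation}
where the sum is over non-singleton members of \cL. Consequently, for any two vectors $y,y'$,
\begin{equation}\label{eq:diff}
\ell_y(W,X)-\ell_{y'}(W,X)=(y-y')(C(W,X)).
\end{equation}

\begin{claim}\label{cl:valid}
In any partition system, the following hold for every non-singleton $W\in\cL$.
\begin{enumerate}[(a)]
\item If $F$ is a tight $k$-arborescence and $\cX\subseteq\cP_W$, then $\sum_{X\in\cX}(k-\ell_F(W,X))\le k$.
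\item If $X\in\cP_W$ is disjoint from $U$, then $\ell_y(W,X)\ge k$ for every $y$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $F$ be a tight $k$-arborescence. For $v\in W\in\cL$, let $q_W(v)=k-\varrho_{F[W]}(v)$ be the number of arborescences of $F[W]$ with root $v$. Thus $q_W\ge0$ and $q_W(W)=k$. We show by induction on $|W|$ that
\begin{equation}\label{eq:roots}
\sigma_F(W)\ge q_W(W-U)\qquad\text{and}\qquad \ell_F(W,X)\ge k-q_W(X\cap U)\quad(X\in\cP_W).
\end{equation}
For a singleton, only the first inequality is relevant, and it holds with equality.

Let $|W|>1$, and let $d(v)$ be the number of arcs $a\in F$ with head $v$ and $W_a=W$. If $W'$ is the child containing $v$, then $q_{W'}(v)=q_W(v)+d(v)$. By induction, the children inside $X$ contribute at least $q_W(X-U)+d(X-U)$ to $\ell_F(W,X)$. Every arc $a$ of $F[W]$ entering $X$ has $W_a=W$. It is counted unless its head is in $X-U$, and there are at most $d(X-U)$ such exceptions. Therefore
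\[
\ell_F(W,X)\ge q_W(X-U)+\varrho_{F[W]}(X)\ge q_W(X-U)+k-q_W(X)=k-q_W(X\cap U),
\]
where we used that each arborescence of $F[W]$ with root outside $X$ enters $X$. Summing over $X\in\cP_W$ gives $\sigma_F(W)\ge k-q_W(W\cap U)=q_W(W-U)$. This proves \eqref{eq:roots}.

Part (a) follows from \eqref{eq:roots} and $q_W(W)=k$. In (b) we have $C(W,X)=\emptyset$, so $\ell_y(W,X)=\ell_F(W,X)\ge k$ by \eqref{eq:diff} and \eqref{eq:roots}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Call a partition system \textbf{critical} if $\sigma_u(V)\le0$ and $\sigma_z(V)<0$. The given pair yields a critical system as follows. Let $V-U$ be the set of heads of the arcs in $E_2$, and let $\cP_W$ be given by the components that the edges of $E_1$ form in $G_W$. Then $r_2(E_2)=|V-U|$ and $r_1(E_1)=n-1-\sum_W(|\cP_W|-1)$, and every counted arc is in $B$. By \eqref{eq:expand}, $\sigma_y(V)\le y(B)-kb$ for $y\ge0$, so the system is critical.

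Choose a critical system with $|U|$ minimum, and let $W\in\cL$ be inclusionwise minimal with $\sigma_z(W)<0$. Then $W$ is not a singleton. We abbreviate $\ell_y(W,X)$ to $\ell_y(X)$. The children of $W$ have $\sigma_z\ge0$, so $\ell_z(X)\ge0$ for all $X\in\cP_W$. The inequality $\sigma_z(W)<0$ means that $\sum_{X\in\cP_W}(k-\ell_z(X))>k$. Let $\cX\subseteq\cP_W$ be an inclusionwise minimal subfamily for which this sum exceeds $k$. Each of its terms is positive and at most $k$. Hence $|\cX|\ge2$ and
\begin{equation}\label{eq:X}
k<\sum_{X\in\cX}(k-\ell_z(X))\le2k.
\end{equation}
By Claim \ref{cl:valid}(b), each member of \cX\ meets $U$.

\begin{claim}\label{cl:erase}
$\sum_{X\in\cX}\ell_u(X)<k|\cX|$.
\end{claim}

\begin{proof}
We may assume that $\ell_u(X)\ge k$ for some $X\in\cX$. Define a new partition system, whose functions we denote by $\sigma'$ and $\ell'$, by three changes. Replace $U$ by $U-X$. In $\cP_W$, split $X$ into the children of $W$ that it contains. For each non-singleton $W'\in\cL$ with $W'\subseteq X$, replace $\cP_{W'}$ by the partition of $W'$ into its children.

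By induction, $\sigma'_u(W')=k$ for all members $W'\subseteq X$ of \cL, so $\ell'_u=k$ on the new classes of $\cP_W$. For the other classes $X'$ of $\cP_W$, neither $C(W,X')$ nor $\ell_u(X')$ changes. Therefore $\sigma'_u(W)=\sigma_u(W)-(\ell_u(X)-k)$. No arc outside $A[W]$ becomes counted, so \eqref{eq:expand} gives
\[
\sigma'_z(V)\le\sigma'_u(V)\le\sigma_u(V)-(\ell_u(X)-k)\le0 .
\]
The new system has a smaller set $U$, so it is not critical. This forces $\sigma'_z(V)=0$, and equality holds throughout. It follows that $\ell_u(X)=k$, and that $u=z$ on all arcs counted in the new system. By \eqref{eq:diff}, $\ell_u(X')=\ell_z(X')<k$ for every other $X'\in\cX$. As $|\cX|\ge2$, the claim follows.
\end{proof}

Let $H$ consist of the arcs $a\in\bigcup_{X\in\cX}C(W,X)$ with $u(a)<1$. The sets $C(W,X)$ are disjoint, so \eqref{eq:diff}, Claim \ref{cl:erase} and \eqref{eq:X} give
\[
u(H)=\sum_{X\in\cX}(\ell_u(X)-\ell_z(X))<\sum_{X\in\cX}(k-\ell_z(X))\le2k .
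\]
Suppose that a tight $k$-arborescence $F$ avoids $H$. Then $F\le z$ on $C(W,X)$, and so $\ell_F(X)\le\ell_z(X)$, for all $X\in\cX$. The first inequality of \eqref{eq:X} now contradicts Claim \ref{cl:valid}(a). Thus $H$ is a transversal.
\end{proof}

We need two consequences. Let $\tau$ be the minimum size of a transversal of the tight \emph{arborescences}, and let
\[
\nu^*=\min\{|B|/b:\ E_1,E_2\subseteq A,\ b\ge1\}.
\]
By Lemma \ref{lem:poly}(i), $\nu^*$ is the maximum value of a fractional packing of tight arborescences. We have $k\le\nu^*\le m/(n-1)$, where the upper bound comes from $E_1=E_2=\emptyset$.

\begin{cor}\label{cor:two}
$\tau<2\nu^*$.
\end{cor}

\begin{proof}
Take a pair with $b\ge1$ and $|B|=\nu^*b$. If $\nu^*=1$, then $\tau=1$ by Corollary \ref{cor:gamma} applied with $k=1$. Otherwise apply Theorem \ref{thm:round} with $k=1$ and $u\equiv1/\nu^*$, so that $z=0$.
\end{proof}

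The constant $2$ cannot be improved. Let $V-s\in\cL$ induce a directed cycle, and let there be one arc from $s$ to each node of the cycle. Then $\tau=2$ and $\nu^*=(n-1)/(n-2)$.

\begin{cor}\label{cor:weighted}
If the minimum weight $\omega$ of a transversal of the tight $k$-arborescences is positive, then some $x\in Q$ satisfies $x\le(2k/\omega)\,w$.
\end{cor}

\begin{proof}
Let $u(a)=\min\{1,2kw(a)/\omega\}$. If no $x\in kP$ satisfies $x\le u$, then Lemma \ref{lem:poly}(i) gives a pair with $z(B)\le u(B)<kb$. The transversal $H$ of Theorem \ref{thm:round} then has $2kw(H)/\omega=u(H)<2k$, which contradicts the definition of $\omega$.
\end{proof}

This corollary has no undirected counterpart: for unions of two edge-disjoint spanning trees, the ratio of the minimum weight of a transversal to the fractional packing value is unbounded \cite{cxz2}.

\section{Blocking \cL-tight $k$-arborescences}\label{sec:blocking}

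In this section $w\equiv1$. Let $\alpha=2(n-1)$, and let $T_1,\dots,T_j$ be a longest list of tight arborescences that uses each arc at most $\alpha$ times. Repetitions are allowed. By Lemma \ref{lem:poly}(ii), $j=\lfloor\alpha\nu^*\rfloor$. Hence $\alpha k\le j\le2m$, and the list can be computed in polynomial time by trying all these values of $j$.

\begin{lemma}\label{lem:equality}
If the pair $E_1,E_2$ attains the minimum in \eqref{eq:gamma}, then $|T_i\cap B|=b$ for some $i$.
\end{lemma}

\begin{proof}
The denominator of $\nu^*$ is at most $n-1$, so Corollary \ref{cor:two} gives $2\nu^*\ge\tau+1/(n-1)$. Therefore
\[
2j>2\alpha\nu^*-2\ge\alpha\tau .
\]
A tight $k$-arborescence has at least $k$ arcs in a minimum transversal of the tight arborescences. So any $\tau-k+1$ arcs of that transversal meet all tight $k$-arborescences, and $|B|-kb=\gamma-1\le\tau-k$. Using $b\ge1$ and $j\ge\alpha k$, we obtain
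\begin{align*}
\sum_{i=1}^j\bigl(|T_i\cap B|-b\bigr)&\le\alpha|B|-jb=\alpha(|B|-kb)-(j-\alpha k)b\\
&\le\alpha(\tau-k)-(j-\alpha k)=\alpha\tau-j<j .
\end{align*}
The $j$ terms on the left are non-negative integers by \eqref{eq:weak}, so one of them is zero.
\end{proof}

When $|T\cap B|=b$, the constraint $b\ge1$ just says that some arc of $T$ is in $B$, and we can guess this arc. This leads to the following algorithm, in which $\cl_1$ and $\cl_2$ refer to $M_1$ and $M_2$.

\begin{enumerate}
\item Compute $T_1,\dots,T_j$.
\item For each $i$ and each $e\in T_i$, apply Lemma \ref{lem:cut} to $M_1$ and $M_2$ with $I_1=I_2=T_i-e$, $w\equiv1$ and $\lambda=k$.
\item Among the minimizers found, take a pair $S_1,S_2$ with the smallest value of \eqref{eq:cut}. Let $B=A-(\cl_1(S_1)\cup\cl_2(S_2))$ and $b=n-1-|S_1|-|S_2|$. Output any $|B|-kb+1$ arcs of $B$.
\end{enumerate}

\begin{thm}\label{thm:main}
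The algorithm finds a minimum size transversal of the \cL-tight $k$-arborescences in polynomial time, with at most $2m(n-1)$ minimum cut computations in Step 2. Consequently, the cardinality versions of Problems \ref{prob:1} and \ref{prob:2} can be solved in polynomial time when $k$ is part of the input.
\end{thm}

\begin{proof}
Let $S_1,S_2$ be disjoint subsets of some $T_i-e$. The pair $\cl_1(S_1),\cl_2(S_2)$ has $b=n-1-|S_1|-|S_2|\ge1$, and the value of \eqref{eq:cut} is $|B|-kb+k(n-1)$. By Corollary \ref{cor:gamma}, the output is a transversal. It remains to show that one of these pairs attains the minimum in \eqref{eq:gamma}.

Let $E_1,E_2$ attain this minimum. By Lemma \ref{lem:equality}, some $T=T_i$ has $|T\cap B(E_1,E_2)|=b(E_1,E_2)\ge1$. Choose $e\in T\cap B(E_1,E_2)$, and put $S_1=T\cap E_1$ and $S_2=T\cap E_2$. These are subsets of $T-e$. Both inequalities of \eqref{eq:weak} hold with equality for $T$. The first equality shows that $S_1$ and $S_2$ are disjoint. The second shows that $|S_1|=r_1(E_1)$ and $|S_2|=r_2(E_2)$, so $E_1\subseteq\cl_1(S_1)$ and $E_2\subseteq\cl_2(S_2)$. Thus the pair $\cl_1(S_1),\cl_2(S_2)$ has the same value $b$ as $E_1,E_2$, and its set $B$ is contained in $B(E_1,E_2)$. So it also attains the minimum.

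The bound on Step 2 follows from $j\le2m$, and the last statement follows from Theorem \ref{thm:reduction}.
\end{proof}

The case $\gamma<k$, which is handled by exhaustive search in \cite{bk}, needs neither Section \ref{sec:round} nor a maximum packing. Indeed, if $T_1,\dots,T_k$ is a decomposition of any tight $k$-arborescence, then an optimal pair has $\sum_i(|T_i\cap B|-b)\le\gamma-1<k$. So the conclusion of Lemma \ref{lem:equality} already holds for these $k$ arborescences.

\section{The weighted problem}\label{sec:weighted}

\subsection{An algorithm for fixed $k$}\label{sec:walg}

Corollary \ref{cor:weighted} will give us a tight $k$-arborescence that has at most $2k$ arcs in an optimal transversal. The next lemma shows that this is enough, for any two matroids. For a single matroid, a similar enumeration is used in \cite{cxz1,cxz2}.

\begin{lemma}\label{lem:near}
Let $F$ be a common base of two matroids $N_1,N_2$ on $A$, let $w\in\Qset_+^A$, and let $h$ be a positive integer. With at most $(m+1)^{6h}$ applications of Lemma \ref{lem:cut}, we can compute a list of transversals of the common bases that has the following property. For every transversal $H$ with $|F\cap H|\le h$, the list has a member of weight at most $w(H)$.
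\end{lemma}

\begin{proof}
Let $R=|F|$. Call $(I_1,I_2)$ \textbf{admissible} if $|I_1\cup I_2|<R$ and, for $i=1,2$, the set $I_i$ is independent in $N_i$ and $|I_i\mathbin{\triangle}F|\le3h$. There are at most $(m+1)^{6h}$ admissible pairs. For each of them, apply Lemma \ref{lem:cut} with $\lambda=0$, and put $A-(\cl_1(S_1)\cup\cl_2(S_2))$ on the list, where $S_1,S_2$ is the minimizer. This set is a transversal, because a common independent set avoiding it has size at most $|S_1|+|S_2|\le|I_1\cup I_2|<R$.

Let $H$ be a transversal with $|F\cap H|\le h$. By the matroid intersection theorem, $A-H$ has a partition into sets $E_1,E_2$ such that the $N_1$-rank of $E_1$ and the $N_2$-rank of $E_2$ add up to at most $R-1$. Extend $F\cap E_i$ to a maximal $N_i$-independent subset $S_i$ of $E_i$, and let $J_i=S_i-F$. Then
\begin{equation}\label{eq:J}
|F-H|+|J_1|+|J_2|=|S_1|+|S_2|\le R-1 .
\end{equation}
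Since $|F-H|\ge R-h$, this gives $|J_i|\le h$.

Now extend $S_i$ to a maximal $N_i$-independent subset $I_i$ of $(F-H)\cup J_i$. By \eqref{eq:J}, $|I_1\cup I_2|<R$. As $F-H$ is independent, $|I_i|\ge R-h$. We have $I_i-F=J_i$, and hence $|F-I_i|=R-|I_i|+|J_i|\le2h$. Thus $(I_1,I_2)$ is admissible. The sets $S_1\subseteq I_1$ and $S_2\subseteq I_2$ are disjoint, and $A-(\cl_1(S_1)\cup\cl_2(S_2))\subseteq H$. So the member of the list that belongs to $(I_1,I_2)$ has weight at most $w(H)$.
\end{proof}

\begin{thm}\label{thm:weighted}
Problems \ref{prob:1}, \ref{prob:2} and \ref{prob:3} with arbitrary weights can be solved in time $m^{O(k)}$ times a polynomial in the input size.
\end{thm}

\begin{proof}
By Theorem \ref{thm:reduction}, it is enough to solve Problem \ref{prob:3}. We first use Lemma \ref{lem:poly}(ii) to test whether the arcs of weight zero form a transversal. Suppose that they do not, and let $H^*$ be an optimal transversal, of weight $\omega>0$. Consider the linear program
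\[
\min\{t:\ x\in Q,\ x\le tw\}.
\]
Its optimum is at most $2k/\omega$ by Corollary \ref{cor:weighted}, so an optimal solution $x^*$ satisfies $x^*(H^*)\le2k$. By Lemma \ref{lem:poly}(iii), linear functions can be optimized over $Q$ by weighted matroid intersection. Hence the ellipsoid method finds $x^*$ in polynomial time, and writes it as a convex combination of at most $m+1$ tight $k$-arborescences \cite[Chapter 6]{gls}. One of these, say $F$, has $|F\cap H^*|\le2k$.

Apply Lemma \ref{lem:near} to $kM_1$ and $kM_2$ with $h=2k$, once for each $k$-arborescence in the convex combination. The lightest transversal on the resulting lists has weight $\omega$.
\end{proof}

\subsection{Hardness when $k$ is part of the input}

For $c\equiv0$, Theorem \ref{thm:edmonds} shows that Problem \ref{prob:2} asks for a cut of minimum weight when its $k-1$ heaviest arcs are free. The $s$--$t$ version of this question is a form of network interdiction. Wood \cite{wood} proved interdiction NP-hard by a reduction from \textsc{Clique}, and Drange, Fomin, Golovach and Sagunov \cite{dfgs} proved that minimum $s$--$t$ cut with free heaviest edges is W[1]-hard. The reductions below are of Wood's type.

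\begin{thm}\label{thm:hard}
The following hold for Problems \ref{prob:1} and \ref{prob:2}, even if $c\equiv0$.
\begin{enumerate}[(a)]
\item They are NP-hard, and W[1]-hard with parameter $k$, even if every weight is $1$ or $2$.
\item Unless ETH fails, they cannot be solved in time $f(k)m^{o(k)}$ for any computable function $f$, even if the weights are positive integers not exceeding $m$.
\end{enumerate}
\end{thm}

\begin{proof}
Deciding whether a simple graph $G=(V_G,E_G)$ has a clique of size $q\ge4$ is NP-hard and W[1]-hard, and under ETH it cannot be done in time $f(q)|V_G|^{o(q)}$ \cite{chkx}. Put $\kappa=\binom q2$. By adding isolated edges, we may assume that $G$ has a matching of size $\kappa+1$.

Both reductions produce a digraph $D$ on the node set $\{s,t\}\cup V_G\cup E_G$. It has an arc $sv$ for each $v\in V_G$. It also has a \textbf{bundle} of parallel arcs from $t$ to each node of $V_G\cup E_G$, and a bundle from $v$ to $e$ whenever $v$ is an end of the edge $e$. No arc enters $s$, so the two problems coincide. In both cases the bundles have at least $k$ arcs, and the matching gives $k$ arc-disjoint $s$--$t$ paths. So a $k$-arborescence exists by Theorem \ref{thm:edmonds}. By the same theorem, $H$ is a transversal if and only if $\varrho_{A-H}(X)\le k-1$ for some non-empty $X\subseteq V-s$.

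For such a set $X$, put $p=|X\cap V_G|$ and $y=|X\cap E_G|$. If $H$ leaves at least $k$ arcs of every bundle, then no bundle enters $X$. In this case $t\in X$, and $X$ contains both ends of each edge in $X$, so $y\le\binom p2$. Since $\binom p2-p<\kappa-q$ for $0\le p<q$, the set $X\cap V_G$ is a $q$-clique provided that
\begin{equation}\label{eq:clique}
p\le q\qquad\text{and}\qquad y-p\ge\kappa-q .
\end{equation}
For a $q$-clique $K$, let $X_K$ consist of $t$ and the nodes and edges of $K$.

(a) Let $k=\kappa+1$ and $\omega=2|E_G|+q-2\kappa$, and let each bundle have $\omega+k$ arcs. For each $e\in E_G$, add one arc $se$ and two parallel arcs $et$. The arcs $se$ have weight $2$, and all other arcs have weight $1$. If $K$ is a $q$-clique, then the arcs of weight $1$ entering $X_K$ have total weight $\omega$, and only $\kappa$ other arcs enter $X_K$. So there is a transversal of weight $\omega$.

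Conversely, let $H$ be a transversal with $w(H)\le\omega$, and take $X$ as above. Then $H$ leaves at least $k$ arcs of every bundle. The arcs entering $X$ have total weight $2|E_G|+p$. At most $\kappa$ of them are outside $H$, and these weigh at most $\kappa+\min\{y,\kappa\}$. Hence $2|E_G|+p-\kappa-\min\{y,\kappa\}\le\omega$, that is, $\min\{y,\kappa\}-p\ge\kappa-q$. This implies \eqref{eq:clique}.

(b) Let $k=q+1$ and $\omega=|E_G|-\kappa$, and let each bundle have $k$ arcs. For each $e\in E_G$, add one arc $et$ of weight $1$. All other arcs have weight $|E_G|+1$. If $K$ is a $q$-clique, then the arcs $et$ entering $X_K$ have total weight $\omega$, and only $q$ other arcs enter $X_K$. So there is a transversal of weight $\omega$.

Conversely, a transversal $H$ with $w(H)\le\omega$ contains only arcs of the form $et$. For the corresponding set $X$ we have $p\le\varrho_{A-H}(X)\le q$, and
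\[
q\ge\varrho_{A-H}(X)\ge p+(|E_G|-y)-\omega=p-y+\kappa .
\]
So \eqref{eq:clique} holds again.

Both constructions take polynomial time. In (a) the value of $k$ depends only on $q$, and in (b) it is linear in $q$. The theorem follows.
\end{proof}

\section{Conclusion}

Blocking optimal $k$-arborescences is polynomial for uniform weights and arbitrary $k$, and also for arbitrary weights and fixed $k$. If P${}\ne{}$NP, the two results have no common extension to arbitrary weights and arbitrary $k$.

We have not tried to optimize the running times. The algorithm of Section \ref{sec:blocking} examines up to $2m$ arborescences, although only one of them is needed, and it would be interesting to know whether a much shorter list suffices. For the weighted problem, two natural questions are to avoid the ellipsoid method and to find the best constant in the exponent of Theorem \ref{thm:weighted}.

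\end{document}
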